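\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defi}{Definition}[subsection]
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{Lemma}[defi]{Lemma}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{obs}[defi]{Remark}
\newtheorem{intteo}{Theorem}
\renewcommand{\theintteo}{\Alph{intteo}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\OX}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\Hom}{\operatorname{Hom}}
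\newcommand{\End}{\operatorname{End}}
\newcommand{\Eig}{\operatorname{Eig}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\la}{\mathrm{la}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\Iw}{\mathrm{Iw}}

\title{Jacquet Modules in Mixed Characteristic and Extended Eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a quasi-split $p$-adic reductive group with Borel subgroup $TN$. To every admissible $p$-adic or mod $p$ representation of $G$ we attach a coherent sheaf on the extended character space of $T$, an adic space with points of characteristic $0$ and of characteristic $p$. The sheaf represents locally analytic Hecke eigenvectors with coefficients in Tate rings such as $\F_p((X))$, and in characteristic $0$ it is dual to Emerton's Jacquet module. We construct the derived functors, and show that they recover the extended eigenvarieties of Johansson and Newton from completed cohomology. This answers a question of Bellovin. We also extend the patched eigenvariety for $\GL_n$ over the boundary of weight space.
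\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\mathbf{G}$ be a quasi-split connected reductive group over $\Q_p$. Let $G=\mathbf{G}(\Q_p)$, let $B=TN$ be a Borel subgroup, and let $T_0$ be the maximal compact subgroup of $T$. There are two cohomological constructions of eigenvarieties for a global group whose component at $p$ is $G$. One uses cohomology with coefficients in modules of distributions \cite{Han}. The other, due to M. Emerton \cite{Em1,Em2}, applies a purely local functor to completed cohomology. This is the locally analytic Jacquet functor, which turns an admissible representation of $G$ into a coherent sheaf on the rigid space $\Th^{\rig}$ of characters of $T$.

The first construction does not stop at characteristic $0$. After the work of F. Andreatta, A. Iovita and V. Pilloni on the eigencurve \cite{AIP}, it was extended by C. Johansson and J. Newton \cite{JN}, and by D. Gulotta \cite{Gul}, over the adic space:
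\[
\mathcal{W}=\Spa(\Z_p[[T_0]],\Z_p[[T_0]])^{\mathrm{an}}.
\]
This space contains the rigid weight space together with a boundary of characteristic $p$. R. Bellovin asked whether Emerton's functor has a mixed characteristic version which produces these extended eigenvarieties from completed cohomology. The question is recorded by G. Porat in \cite[Question 1.1]{Por}. In this paper we give a positive answer.

Emerton's construction depends on characteristic $0$ in several ways. His Hecke operators are averages over $p$-groups, and his finiteness theorem rests on rigid analytic subgroups of $G$ and on functional analysis over a field. Near the boundary of $\mathcal{W}$ there is no base field, and the universal character has no Taylor expansion. Moreover, the representations which govern the boundary are killed by $p$.

Let us describe the objects which take their place. We work on the dual side. An \emph{admissible module} is a right module $M$ over the ring $\Lambda(G)$ of compactly supported $\Z_p$-valued measures on $G$ which is finitely generated over the Iwasawa algebra of a compact open subgroup. Examples are completed homology groups, and Pontryagin duals of admissible smooth mod $p$ representations. A \emph{coefficient ring} is a complete Tate $\Z_p$-algebra $R$ with a noetherian ring of definition. For such a ring we have the Banach representation:
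\[
\Pi_R=\Hom^{\mathrm{cts}}_{\Z_p}(M,R).
\]
A vector of $\Pi_R$ is locally analytic if the Mahler coefficients of its orbit map decay exponentially. Let $T^+\subset T$ be the usual contracting monoid, and let $N_0\subset N$ be a compact open subgroup stable under $T^+$. For a continuous character $\chi:T\rightarrow R^{\times}$ we set:
\begin{equation}\label{eq eig}
\Eig(M,\chi)=\Big\{v\in(\Pi_R^{\la})^{N_0}\ \Big\vert\ \sum_{n\in N_0/sN_0s^{-1}}nsv=\chi(s)v\textnormal{ for all }s\in T^+\Big\}.
\end{equation}
Finally, let $\Th\cong\mathcal{W}\times\mathbb{G}_m^k$ be the extended character space of $T$, where $k$ is the rank of $T/T_0$. Our first theorem shows that a single coherent sheaf controls all of these eigenspaces:

\begin{intteo}\label{teo A}
For every admissible module $M$ there is a coherent sheaf $\J(M)$ on $\Th$ with isomorphisms:
\[
\Hom_R(\chi^*\J(M),R)=\Eig(M,\chi),
\]
natural in the coefficient ring $R$ and in $\chi\in\Th(R)$. These determine $\J(M)$ up to unique isomorphism. Furthermore, the following hold:
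\begin{enumerate}[label=(\roman*)]
\item The functor $\J$ is right exact, and the restriction of $\J(M)$ to the locus $p=0$ is $\J(M/pM)$.
\item The restriction of $\J(M)$ to $\Th^{\rig}$ is the sheaf dual to Emerton's Jacquet module $J_B(\Pi_{\Q_p}^{\la})$, translated by the modulus character of $B$.
\end{enumerate}
\end{intteo}
\begin{proof}
This is Corollary \ref{coro representability} and Proposition \ref{prop Emerton}.
\end{proof}

No projectivity or flatness is required of $M$. This matters for completed cohomology, which in general has torsion and lives in several degrees. For the same reason, we need a derived version of $\J$. Call a complex of right $\Lambda(G)$-modules admissible if its homology groups are admissible and vanish in sufficiently negative degrees.

\begin{intteo}\label{teo B}
There is a homological functor $M\mapsto(\J_j(M))_{j\in\Z}$ from admissible complexes to coherent sheaves on $\Th$, with $\J_0=\J$ on modules, and there is a spectral sequence:
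\[
E^2_{j,i}=\J_j(H_i(M))\Rightarrow\J_{i+j}(M).
\]
On affinoids, these sheaves are the homology of complexes whose formation commutes with derived base change along arbitrary continuous maps of coefficient rings.
\end{intteo}
\begin{proof}
This is Theorem \ref{teo finiteness} and Corollary \ref{coro sheaves}.
\end{proof}

The proof separates algebra from analysis. A free resolution of $M$ over $\Lambda(G)$ gives a large complex on which the Hecke operators commute strictly. A resolution by finite free modules over an Iwasawa algebra gives a homotopy equivalent complex of Banach modules, on which one Hecke operator is compact. The matrix of this operator does not depend on the coefficients, which is the source of the base change property.

Now let $\mathbf{G}$ be a connected reductive group over $\Q$ which is quasi-split at $p$. Assume that its center has the same split rank over $\Q$ and over $\mathbb{R}$, as is the case for $\GL_n$ and for all semisimple groups. Fix a small tame level, let $Y_{K_p}$ be the locally symmetric spaces of this tame level, and let $d$ be their dimension. Consider the limits along the trace maps:
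\[
\widetilde{H}^i_{\Iw}=\varprojlim_{K_p}H^i(Y_{K_p},\Z_p).
\]
By Poincar\'e duality, $\widetilde{H}^i_{\Iw}$ is the completed Borel--Moore homology of \cite{CE} in degree $d-i$. That is, it is the Pontryagin dual of $\varinjlim_{K_p}H_c^{d-i}(Y_{K_p},\Q_p/\Z_p)$.

\begin{intteo}\label{teo C}
There is an admissible complex $\widetilde{C}$ with cohomology $\widetilde{H}^{\bullet}_{\Iw}$. The sheaves $\mathcal{H}^i=\J_{-i}(\widetilde{C})$ have the following properties:
\begin{enumerate}[label=(\roman*)]
\item There is a Hecke equivariant spectral sequence $\J_j(\widetilde{H}^i_{\Iw})\Rightarrow\mathcal{H}^{i-j}$.
\item If $\mathbf{G}$ is one of the groups considered in \cite{JN}, then the extended eigenvariety of Johansson and Newton is the relative spectrum over $\Th$ of the Hecke algebra of $\bigoplus_i\mathcal{H}^i$.
\item Let $\mathbf{G}=\GL_2$, and let $L$ be a finite extension of $\Q_p$ or of $\F_p((X))$. A character $\chi\in\Th(L)$ and a system $\lambda$ of Hecke eigenvalues in $L$ form a point of the extended eigenvariety if and only if $(\widetilde{H}^1_c\widehat{\otimes}_{\Z_p}L)^{\la,N_0}$ contains a non-zero eigenvector with eigenvalues $(\chi,\lambda)$.
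\end{enumerate}
\end{intteo}
\begin{proof}
Statements $(i)$ and $(ii)$ are Theorem \ref{teo comparison}, and $(iii)$ is Corollary \ref{coro GL2}.
\end{proof}

Being local, the functor also applies to representations which are not the cohomology of any space. Johansson and Newton proposed in \cite[Section 1.4]{JN} to extend the patched eigenvariety of \cite{BHS} over the boundary of weight space. Such an extension is a special case of our last result:

\begin{intteo}\label{teo D}
Let $M$ be an admissible module which is projective over the Iwasawa algebra of a subgroup $I$ as in Definition \ref{defi datum}, and let $\TT$ be a commutative algebra acting on $M$. Then $\J_j(M)=0$ for $j\neq0$, and the eigenvariety of $(\J(M),\TT)$ is flat over $\Z_p$ and locally on the source finite over $\mathcal{W}$. This applies to the patched module $M_{\infty}$ of \cite{CEGGPS}.
\end{intteo}
\begin{proof}
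This is Theorem \ref{teo projective} and Corollary \ref{coro patched}.
\end{proof}

We only treat Borel subgroups. For other parabolic subgroups one should obtain representations of a Levi factor in place of coherent sheaves, and we do not address this.

\subsection*{Related work}
Defining local analyticity in mixed characteristic by the decay of Mahler coefficients goes back to \cite{JN} and \cite{Gul}, and to L. Berger and S. Rozensztajn \cite{BR}. General foundations have been laid by Porat \cite{Por} and by M. Hauck \cite{Hau}, who prove comparison and duality theorems for group cohomology. Our proofs do not depend on their formalism. The distribution modules of Chapter \ref{Chapter distributions} are those of \cite[Section 3]{JN}, up to a cofinal change of radii. We include a short treatment because we need them for all quasi-split groups and all continuous changes of coefficients.

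In characteristic $0$, the two constructions of eigenvarieties were compared by D. Loeffler \cite{Loe} for groups which are compact at infinity, and at the derived level by W. Fu \cite{Fu}. Koszul complexes of Hecke operators appear in the work of J. Kohlhaase and B. Schraen \cite{KS}, and were applied to eigenvarieties by G. Tarrach \cite{Tar}. The device of lifting a Hecke operator to a finite complex, up to homotopy, is due to A. Ash and G. Stevens, see \cite{Han}. For $\GL_2(\Q_p)$ and projective $M$, abstract spaces of $p$-adic forms with a $U_p$-operator were attached to $M$ in \cite{LTXZ}. Bellovin has patched overconvergent quaternionic forms in mixed characteristic in \cite{Bel}.

\subsection*{Structure of the paper}
Chapter \ref{Chapter background} collects the background on coefficient rings, Iwasawa algebras and compact operators. Chapter \ref{Chapter distributions} introduces distribution modules and Hecke operators. In Chapter \ref{Chapter Jacquet} we construct the Jacquet functor and prove Theorems \ref{teo A} and \ref{teo B}. In Chapter \ref{Chapter eigenvarieties} we express it through slope decompositions, and deduce Theorems \ref{teo C} and \ref{teo D}.

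\subsection*{Notation and conventions}
The prime $p$ is arbitrary. For an open submonoid $H$ of a $p$-adic Lie group, $\Lambda(H)$ is the convolution ring of compactly supported $\Z_p$-valued measures on $H$. If $H$ is a compact group this is the Iwasawa algebra, which is noetherian. If $H$ is a pro-$p$ group, $\m_H$ is the maximal ideal of $\Lambda(H)$. Complexes are indexed homologically, with $H^i=H_{-i}$. Tensor products without a hat are algebraic. The letter $C$ denotes positive constants which may change from line to line.

\section{Background}\label{Chapter background}
In this chapter we fix the spaces, groups and representations used throughout the paper. We also recall the spectral theory that we need.

\subsection{Coefficient rings and character spaces}\label{section rings}
Let $R$ be a coefficient ring. Then $R$ is noetherian and $p$ is topologically nilpotent in $R$. A ring of definition $R_0$, not necessarily noetherian, and a topologically nilpotent unit $\varpi\in R_0$ give the norm:
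\[
|x|=\inf\{2^{-n}\mid n\in\Z,\ x\in\varpi^nR_0\}.
\]
A continuous character $\chi:T\rightarrow R^{\times}$ induces a continuous map $\chi:\Lambda(T_0)\rightarrow R$. Its image is a bounded subring, and we always choose $R_0$ to contain it.

Let $f:R\rightarrow R'$ be a continuous map of coefficient rings. As $f(R_0)$ is bounded, for any choice of norms there are constants $C$ and $a\geq1$ such that:
\begin{equation}\label{eq norms}
|f(x)|\leq C\max(1,|x|)^a.
\end{equation}
We call the norms compatible if $f(R_0)\subset R'_0$ and $\varpi'=f(\varpi)$. Any norm on $R$ admits a compatible norm on $R'$.

Choose a subgroup $\Sigma\cong\Z^k$ with $T=T_0\times\Sigma$. We let $\Th$ be the analytic torus over $\mathcal{W}$ with character group $\Sigma$. A point of $\Th(R)$ is a continuous character $\chi:T\rightarrow R^{\times}$ such that the image of the Jacobson radical of $\Lambda(T_0)$ generates the unit ideal of $R$. The locus $p\neq0$ in $\Th$ is $\Th^{\rig}$.

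By an affinoid in $\mathcal{W}$ or $\Th$ we mean an open affinoid whose ring of functions is a coefficient ring. These form a basis of the topology. Coherent sheaves on them correspond to finitely generated modules, and restriction maps between them are flat (see \cite{Hub}, \cite[Section 2.3]{KL} and \cite[Appendix A]{JN}). If the affinoid $\Spa(R)\subset\Th$ lies over the affinoid $\Spa(S)\subset\mathcal{W}$, then $R$ is flat over $S[\Sigma]$. Indeed, $\Spa(R)$ is contained in a closed polyannulus over $\Spa(S)$. The ring of the latter is obtained by completing a noetherian model of $S[\Sigma]$ and inverting $\varpi$.

\subsection{Iwahori data and Iwasawa algebras}
Let $\Nb$ be the unipotent radical of the Borel subgroup opposite to $B$. Let $T^+$ be the monoid of those $s\in T$ whose eigenvalues on $\operatorname{Lie}(N)$ have absolute value at most $1$, and let $T^-=(T^+)^{-1}$. We call $z\in T^-$ \emph{strict} if its eigenvalues on $\operatorname{Lie}(\Nb)$ have absolute value less than $1$. Strict elements exist. If $z$ is strict and $t\in T$, then $z^at\in T^-$ for all large $a$.

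\begin{defi}\label{defi datum}
An Iwahori datum is a compact open subgroup $I\subset G$, together with an open normal uniform subgroup $J\subset I$, such that:
\begin{enumerate}[label=(\roman*)]
\item $I=\Nb_1T_0N_0$, where $\Nb_1=I\cap\Nb$ and $N_0=I\cap N$.
\item The groups $\Nb'=J\cap\Nb$, $T'=J\cap T$ and $N'=J\cap N$ are uniform, and ordered bases of these three groups concatenate to an ordered basis of $J$.
\item For $t\in T^-$ we have $t\Nb_1t^{-1}\subset\Nb_1$, $t\Nb't^{-1}\subset\Nb'$ and $t^{-1}N_0t\subset N_0$.
\end{enumerate}
\end{defi}

Such data exist. The monoid $T^+$ acts on $\operatorname{Lie}(N)$ through a bounded set, so it preserves a lattice $\mathfrak{n}_0$. Likewise $T^-$ preserves a lattice $\overline{\mathfrak{n}}_0\subset\operatorname{Lie}(\Nb)$. Let $\mathfrak{t}_0\subset\operatorname{Lie}(T)$ be any lattice. For large $a$, the lattice $p^a(\overline{\mathfrak{n}}_0\oplus\mathfrak{t}_0\oplus\mathfrak{n}_0)$ and its three summands are powerful Lie algebras, and they exponentiate to uniform subgroups of $G$ \cite[Chapter 9]{DDMS}. This gives $J$, and we take $I=T_0J$. If $G$ is a product of split groups over $p$-adic fields, we may instead take for $I$ the standard Iwahori subgroup, and for $J$ the principal congruence subgroup of level $p^a$ with $a$ large.

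From now on we fix an Iwahori datum, and write $\Lambda=\Lambda(I)$ and $B_0=T_0N_0$. We also set $\m=\Lambda\m_J$. This is a two-sided ideal with $\m^n=\Lambda\m_J^n$.

Let $H$ be a uniform group with ordered basis $h_1,\dots,h_e$, and put $b^{\alpha}=(h_1-1)^{\alpha_1}\cdots(h_e-1)^{\alpha_e}$. By \cite[Theorems 7.20 and 7.21]{DDMS}, every element of $\Lambda(H)$ is uniquely a series $\sum_{\alpha}\lambda_{\alpha}b^{\alpha}$ with $\lambda_{\alpha}\in\Z_p$, and:
\begin{equation}\label{eq filtration}
\m_H^n=\Big\{\sum_{\alpha}\lambda_{\alpha}b^{\alpha}\ \Big\vert\ v_p(\lambda_{\alpha})+|\alpha|\geq n\textnormal{ for all }\alpha\Big\}.
\end{equation}

\begin{Lemma}\label{lemma filtrations}
Let $H$ and $H'$ be open uniform subgroups of a $p$-adic Lie group. There is $a\geq1$ such that $\m_H^{an}\subset\Lambda(H)\m_{H'}^n$ for all $n\geq0$.
\end{Lemma}
\begin{proof}
Choose an open subgroup $H''\subset H\cap H'$ which is normal in $H$. The ideal $\Lambda(H)\m_{H''}$ is two-sided and open, so it contains some $\m_H^a$. Its $n$-th power is $\Lambda(H)\m_{H''}^n$.
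\end{proof}

\subsection{Locally analytic vectors}
Let $M$ be an admissible module. It is compact for the $\m$-adic topology. We give $\Pi_R=\Hom^{\mathrm{cts}}_{\Z_p}(M,R)$ the supremum norm, and the left action $(\lambda v)(m)=v(m\lambda)$ of $\Lambda(G)$. If $M$ has no $p$-torsion, then $\Pi_R=\Hom^{\mathrm{cts}}_{\Z_p}(M,\Z_p)\widehat{\otimes}_{\Z_p}R$.

\begin{defi}
A vector $v\in\Pi_R$ is locally analytic if there are $C>0$ and $\rho<1$ such that $\Vert\lambda v\Vert\leq C\rho^n$ for all $n\geq0$ and $\lambda\in\m^n$. We write $\Pi_R^{\la}$ for the module of these vectors.
\end{defi}

The Mahler coefficients of the orbit map $J\rightarrow\Pi_R$ are the vectors $b^{\alpha}v$. By (\ref{eq filtration}), and since $|p^n|$ decays exponentially, $v$ is locally analytic exactly when these coefficients decay exponentially. This is the notion used in \cite{Por}. For $\Q_p$-algebras it is the classical one, by Amice's theorem. It depends only on the topology of $R$. By Lemma \ref{lemma filtrations} it does not depend on $J$, so $\Pi_R^{\la}$ is stable under $G$.

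For $s\in T^+$ and $v\in\Pi_R^{N_0}$ we write $\pi_sv=\sum_{n\in N_0/sN_0s^{-1}}nsv$. Thus, $\Eig(M,\chi)$ is the simultaneous eigenspace of the $\pi_s$ in $(\Pi_R^{\la})^{N_0}$. For $s\in T_0$ we have $\pi_sv=sv$.

\subsection{Compact operators}\label{section compact}
A Banach $R$-module $E$ is potentially orthonormalizable if it is topologically isomorphic to a module $c_0(\Xi,R)$ of families tending to zero. An endomorphism $u$ of $E$ is compact if its composites with the projections away from the finite subsets of $\Xi$ tend to zero in norm (see \cite[Section 2]{Buz} and \cite[Section 2.1]{JN}). The following lemma is a form of the Fredholm alternative:

\begin{Lemma}\label{lemma Fredholm}
Let $u$ be a compact endomorphism of $E=c_0(\Xi,R)$. The following hold:
\begin{enumerate}[label=(\roman*)]
\item $\Cone(1-u)$ is homotopy equivalent to a complex of two finite free $R$-modules.
\item Every $R$-linear form on $E$ which vanishes on $(1-u)E$ is continuous.
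\item For every continuous map $R\rightarrow R'$ of coefficient rings, the following map is a quasi-isomorphism:
\[
\Cone(1-u\mid E)\Lotimes_RR'\rightarrow\Cone(1-u\mid E\widehat{\otimes}_RR').
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $E=E'\oplus E''$, where $E'$ is spanned by finitely many coordinates, and the composite of $u$ with the projection $\mathrm{pr}''$ to $E''$ maps $c_0(\Xi,R_0)$ into $\varpi c_0(\Xi,R_0)$. In the block decomposition:
\[
1-u=\begin{pmatrix}a&b\\c&d\end{pmatrix},
\]
the operator $d$ on $E''$ is inverted by a geometric series. Row and column operations turn $1-u$ into $\operatorname{diag}(a-bd^{-1}c,d)$, which proves $(i)$. A form as in $(ii)$ is unchanged by composition with the continuous map $1-(1-u)d^{-1}\mathrm{pr}''$. This map has values in the finite free module $E'$, so the form is continuous.

For $(iii)$, give $R'$ a compatible norm. The same operations then diagonalize $1-u$ on $E\widehat{\otimes}_RR'$. The map of cones becomes the sum of an isomorphism on the finite free parts and a map between contractible complexes.
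\end{proof}

In Chapter \ref{Chapter eigenvarieties} we will also need slope decompositions. Let $W_0=\Spa(S_0)\subset\mathcal{W}$ be an affinoid with a topologically nilpotent unit $\varpi$. Let $E$ be a topological direct summand of a potentially orthonormalizable $S_0$-module, and let $u$ be a compact endomorphism of $E$ with Fredholm series $\Phi=\det(1-Xu)$. The operator $1-Xu$ is invertible wherever $\Phi$ is. For an affinoid $W=\Spa(S)\subset W_0$ and $h\in\Q$, set $\mathbb{B}_{W,h}=\{|X|\leq|\varpi|^{-h}\}\subset\mathbb{A}^1_W$. We call $(W,h)$ a \emph{slope datum} if over $W$ there is a factorization $\Phi=Q\Phi'$ of the following kind: $Q$ is a polynomial with constant term $1$ and invertible leading coefficient, whose zeros lie in $\mathbb{B}_{W,h}$, and $\Phi'$ is an entire series which is invertible on $\mathbb{B}_{W,h}$. Put $Q^*(X)=X^{\deg Q}Q(1/X)$.

\begin{teo}[{\cite[Sections 2.2 and 2.3]{JN}}]\label{teo Riesz}
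The sets $\mathbb{B}_{W,h}$ attached to slope data cover the zero locus of $\Phi$. For each slope datum there is a $u$-stable topological decomposition:
\[
E\widehat{\otimes}_{S_0}S=E_{\leq h}\oplus E_{>h}.
\]
Here $E_{\leq h}=\ker Q^*(u)$ is a finite projective $S$-module, $Q^*(u)$ is invertible on $E_{>h}$, and the Fredholm series of $u$ on $E_{>h}$ is $\Phi'$.
\end{teo}

\section{Distribution modules}\label{Chapter distributions}
Fix a coefficient ring $R$ and a continuous character $\chi:T\rightarrow R^{\times}$, which we inflate to $B$. In this chapter we construct the Banach modules generated by a universal locally analytic $B_0$-eigenvector of weight $\chi$. We then let Hecke operators act on their tensor products with $\Lambda(G)$-modules.

\subsection{Definition and basic estimates}\label{section estimates}
Let $\Delta\subset G$ be the monoid generated by $I$ and $T^-$. The open set $\Omega=IB=\Nb_1B$ is stable under left multiplication by $\Delta$. Let $\mathcal{A}_{\chi}$ be the module of continuous functions $f:\Omega\rightarrow R$ with $f(yb)=\chi(b)f(y)$ for $b\in B$. Restriction identifies it with the Banach module of continuous functions on $\Nb_1$. Its continuous $R$-linear dual $\D_{\chi}$ is a left $\Lambda(\Delta)$-module via:
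\[
(\lambda\mu)(f)=\int_{\Delta}\mu\big(y\mapsto f(gy)\big)\,d\lambda(g).
\]
Let $\one\in\D_{\chi}$ be evaluation at the identity. Then $b\one=\chi(b)\one$ for $b\in B\cap\Delta$.

From now on $b^{\alpha}$ denotes the monomials of $\Nb'$, and $x$ runs over a set of representatives of $\Nb_1/\Nb'$. Put $e_{x,\alpha}=xb^{\alpha}\one$. These elements are dual to the Mahler basis. Hence, each $\mu\in\D_{\chi}$ has a unique expansion $\mu=\sum d_{x,\alpha}e_{x,\alpha}$ with bounded coefficients, converging pointwise on $\mathcal{A}_{\chi}$.

\begin{defi}
For $0<r<1$, let $\D^r_{\chi}$ be the completion of $\D_{\chi}$ for the norm $\Vert\mu\Vert_r=\sup_{x,\alpha}|d_{x,\alpha}|r^{|\alpha|}$. It consists of all series with $|d_{x,\alpha}|r^{|\alpha|}\rightarrow0$.
\end{defi}

Rescaling the $e_{x,\alpha}$ by powers of $\varpi$ shows that $\D^r_{\chi}$ is potentially orthonormalizable. For $r<s$ we have an inclusion $\D^s_{\chi}\subset\D^r_{\chi}$, whose matrix in the rescaled bases is diagonal with entries tending to zero.

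We call a strict element $z$ \emph{contracting} if every element of $z\Nb'z^{-1}$ is a $p$-th power in $\Nb'$. The $p$-th powers form an open subgroup, so all large powers of a strict element are contracting.

\begin{prop}\label{prop estimates}
There is $r_0<1$ such that the following hold for $r_0\leq r<1$:
\begin{enumerate}[label=(\roman*)]
\item $\Vert\lambda\mu\Vert_r\leq2r^n\Vert\mu\Vert_r$ for all $n\geq0$, $\lambda\in\m^n$ and $\mu\in\D_{\chi}$.
\item The action of $\Lambda(\Delta)$ extends to an action on $\D^r_{\chi}$ by continuous operators.
\item A contracting element $z$ maps $\D^r_{\chi}$ continuously into $\D^{\sqrt{r}}_{\chi}$. In particular, every element of $\Lambda z\Lambda$ acts compactly on $\D^r_{\chi}$.
\end{enumerate}
\end{prop}
\begin{proof}
By continuity there is $e\geq1$ with $\chi(\m_{T'}^e)\subset\varpi R_0$. Put $r_0=2^{-1/e}$. Reading $\m_{T'}^i$ as $\Lambda(T')$ for $i\leq0$, we have:
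\begin{equation}\label{eq chi}
|\chi(\nu)|\leq2r^i\qquad\textnormal{for all }i\in\Z,\ \nu\in\m_{T'}^i.
\end{equation}
We first show that:
\begin{equation}\label{eq key}
\Vert\lambda\one\Vert_r\leq2r^n\qquad\textnormal{for all }\lambda\in\m^n.
\end{equation}
Every coset of $J$ in $I$ has the form $xJb$ with $b\in B_0$. Hence, $\lambda$ is a finite sum of elements $x\lambda'b$ with $\lambda'\in\m_J^n$, and $x\lambda'b\one=\chi(b)x\lambda'\one$. Expand $\lambda'$ in the ordered basis of $J$ from Definition \ref{defi datum}. The monomials which involve a generator of $N'$ kill $\one$. The remaining ones sum to $\sum_{\alpha}b^{\alpha}\nu_{\alpha}$, where $\nu_{\alpha}\in\m_{T'}^{n-|\alpha|}$ by (\ref{eq filtration}). Thus:
\[
x\lambda'\one=\sum_{\alpha}\chi(\nu_{\alpha})e_{x,\alpha},
\]
and (\ref{eq key}) follows from (\ref{eq chi}).

The action of $\Lambda(\Delta)$ preserves pointwise convergence on $\mathcal{A}_{\chi}$, and the coefficients of a distribution are its values on fixed functions. It is therefore enough to prove the remaining estimates on the vectors $e_{x,\alpha}$. Statement $(i)$ is (\ref{eq key}) applied to $\lambda xb^{\alpha}\in\m^{n+|\alpha|}$. For $t\in T^-$ we have:
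\begin{equation}\label{eq t action}
te_{x,\alpha}=\chi(t)(txt^{-1})(tb^{\alpha}t^{-1})\one.
\end{equation}
As $t\Nb't^{-1}\subset\Nb'$, the element $tb^{\alpha}t^{-1}$ lies in $\m^{|\alpha|}$. Hence, $t$ is bounded by (\ref{eq key}). The ring $\Lambda(\Delta)$ is generated by $\Lambda$ and $T^-$, so $(ii)$ holds.

For $y\in\Nb'$ we have $y^p-1=\sum_{i\geq1}\binom{p}{i}(y-1)^i\in\m^2$. If $z$ is contracting, this gives $zb^{\alpha}z^{-1}\in\m^{2|\alpha|}$. By (\ref{eq key}) and (\ref{eq t action}) we get $\Vert ze_{x,\alpha}\Vert_{\sqrt{r}}\leq2|\chi(z)|r^{|\alpha|}$, which proves $(iii)$.
\end{proof}

All radii below are tacitly taken in $[r_0,1)$. The individual modules $\D^r_{\chi}$ depend on several choices, but the system they form as $r\rightarrow1$ does not:

\begin{Lemma}\label{lemma pro object}
Let $f:R\rightarrow R'$ be a continuous map of coefficient rings, and let $\chi'=f\circ\chi$.
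\begin{enumerate}[label=(\roman*)]
\item For every $r$ there is $s$ such that applying $f$ to the coefficients gives a continuous $\Lambda(\Delta)$-linear map $\D^s_{\chi}\rightarrow\D^r_{\chi'}$. For compatible norms we have $\D^r_{\chi'}=\D^r_{\chi}\widehat{\otimes}_RR'$.
\item The pro-object $(\D^r_{\chi})_r$ does not change if we replace the norm on $R$, or replace $\Nb'$ by another open uniform subgroup of $\Nb_1$ with any ordered basis.
\end{enumerate}
\end{Lemma}
\begin{proof}
Take $a$ as in (\ref{eq norms}), and $s$ with $s^a>r$. If $\Vert\mu\Vert_s\leq1$, then $|f(d_{x,\alpha})|r^{|\alpha|}\leq C(r/s^a)^{|\alpha|}$. This gives the continuous map in $(i)$. It sends $\lambda\one$ to $\lambda\one$ for all $\lambda\in\Lambda(\Delta)$, so it is equivariant by density. For compatible norms the rescaled bases correspond to each other.

Taking $f=\mathrm{id}$ shows independence of the norm. Let $e'_{x,\alpha}$ and $\Vert\cdot\Vert'_s$ be the basis and norms given by a second subgroup. By Lemma \ref{lemma filtrations} and (\ref{eq filtration}), there is $a$ such that $\Vert e'_{x,\alpha}\Vert_r\leq Cr^{|\alpha|/a}$. Hence, $\Vert\cdot\Vert_r\leq C\Vert\cdot\Vert'_s$ for $s=r^{1/a}$. The same holds with the two subgroups exchanged.
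\end{proof}

\subsection{Hecke operators}
Let $M$ be any right $\Lambda(G)$-module, and let $\mathcal{B}$ be a left $\Lambda(\Delta)$-module. For $t\in T^-$, write $ItI=\bigsqcup_iI\delta_i$ and set:
\begin{equation}\label{eq Hecke}
U_t(m\otimes\mu)=\sum_im\delta_i^{-1}\otimes\delta_i\mu\ \in M\otimes_{\Lambda}\mathcal{B}.
\end{equation}
By uniqueness of the decomposition in $\Nb TN$, we have $I\cap t^{-1}It=\Nb_1T_0(t^{-1}N_0t)$. Hence, we may take the $\delta_i$ to be the elements $tn$ with $n\in(t^{-1}N_0t)\backslash N_0$. Put $A=T/T_0$ and $A^-=T^-/T_0$.

\begin{Lemma}
Formula (\ref{eq Hecke}) defines an action of the monoid $A^-$ on $M\otimes_{\Lambda}\mathcal{B}$, natural in $M$ and $\mathcal{B}$.
\end{Lemma}
\begin{proof}
Each summand depends only on the coset $I\delta_i$. Right multiplication by $I$ permutes these cosets, so the sum is balanced for $\Z_p[I]$. Let $I'$ be an open subgroup of $I$ contained in all the $\delta_i^{-1}I\delta_i$. For $\lambda\in\Lambda(I')$ we have $\delta_i\lambda\delta_i^{-1}\in\Lambda$, and therefore:
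\[
m\lambda\delta_i^{-1}\otimes\delta_i\mu=m\delta_i^{-1}\otimes\delta_i\lambda\mu.
\]
As $\Lambda=\Z_p[I]\Lambda(I')$, the operator $U_t$ is well defined. It is the identity for $t\in T_0$. Finally, we have $(t'n')(tn)=t't(t^{-1}n't)n$. As $n$ and $n'$ run over the representatives for $t$ and $t'$, the elements $(t^{-1}n't)n$ run over the representatives for $t't$. Thus, $U_{t'}U_t=U_{t't}$.
\end{proof}

\section{The Jacquet functor}\label{Chapter Jacquet}
The character $\chi$ is already built into the action of $T^-$ on $\D^r_{\chi}$. Accordingly, the fiber of the Jacquet module at $\chi$ will be obtained by imposing the equations $U_t=1$ in the derived sense. We show that the result is finite and commutes with base change. We then identify its dual with the eigenspace (\ref{eq eig}).

\subsection{The Jacquet complex}
For a complex $X$ of $R[A^-]$-modules, put $\mathbb{K}(X)=R\Lotimes_{R[A^-]}X$, where $A^-$ acts trivially on $R$. If $z$ is strict, then $R[A^-][z^{-1}]=R[A]$. Hence, we have:
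\begin{equation}\label{eq Koszul}
\mathbb{K}(X)=R\Lotimes_{R[A]}X[z^{-1}].
\end{equation}
This is the Koszul complex of $1-t_1,\dots,1-t_k$ on $X[z^{-1}]$, for any basis $t_1,\dots,t_k$ of $A$. The next lemma reduces questions about $\mathbb{K}(X)$ to a single operator:

\begin{Lemma}\label{lemma one operator}
Let $z$ be strict, and let $Y=\Cone(1-z\mid X)$. If $Y$ is acyclic, so is $\mathbb{K}(X)$. If the homology groups of $Y$ are finitely generated over $R$, so are those of $\mathbb{K}(X)$.
\end{Lemma}
\begin{proof}
The element $z$ acts as the identity on the homology of $Y$, so $Y\rightarrow Y[z^{-1}]$ is a quasi-isomorphism. By (\ref{eq Koszul}), the complex $\mathbb{K}(Y)$ has a finite filtration whose graded pieces are quasi-isomorphic to shifts of $Y$. Thus, it inherits either property. On the other hand, $R[A^-]$ is commutative and $1-z$ kills $R$. Hence, $\mathbb{K}(Y)\cong\mathbb{K}(X)\oplus\mathbb{K}(X)[1]$.
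\end{proof}

Let $M$ be an admissible complex. Choose a quasi-isomorphism $F\rightarrow M$ from a bounded below complex of free right $\Lambda(G)$-modules. The terms of $F$ are also free over $\Lambda$. Thus, $F\otimes_{\Lambda}\D^r_{\chi}$ represents $M\Lotimes_{\Lambda}\D^r_{\chi}$, and the Hecke operators make it a complex of $R[A^-]$-modules.

\begin{defi}
The Jacquet complex of $M$ at $\chi$, and its homology groups, are:
\[
\mathbb{J}^r(M,\chi)=\mathbb{K}(F\otimes_{\Lambda}\D^r_{\chi}),\qquad\J_j(M,\chi)=\varprojlim_{r\rightarrow1}H_j(\mathbb{J}^r(M,\chi)).
\]
\end{defi}

The functor $\mathbb{J}^r(-,\chi)$ is triangulated, and it preserves the property of having homology only in degrees $\geq n$. By Lemma \ref{lemma pro object}, the modules $\J_j(M,\chi)$ do not depend on the norm of $R$, and are functorial in $(R,\chi)$. The limit in their definition is constant:

\begin{Lemma}\label{lemma radius}
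For $r\leq s$, the map $\mathbb{J}^s(M,\chi)\rightarrow\mathbb{J}^r(M,\chi)$ is a quasi-isomorphism.
\end{Lemma}
\begin{proof}
Its cone is $\mathbb{K}(X)$ for $X=F\otimes_{\Lambda}(\D^r_{\chi}/\D^s_{\chi})$. By Proposition \ref{prop estimates}, a large power $z$ of a contracting element maps $\D^r_{\chi}$ into $\D^s_{\chi}$. Then $U_z=0$ on $X$, and Lemma \ref{lemma one operator} applies.
\end{proof}

\subsection{Finiteness and base change}\label{section finiteness}
The ring $\Lambda$ is noetherian and $F$ has finitely generated homology over it. Hence, there are a bounded below complex $P$ of finite free $\Lambda$-modules and mutually inverse $\Lambda$-linear homotopy equivalences:
\[
\iota:P\rightarrow F,\qquad\sigma:F\rightarrow P.
\]
The terms of $E=P\otimes_{\Lambda}\D^r_{\chi}$ are finite direct sums of copies of $\D^r_{\chi}$. For $t\in T^-$, consider the chain map $u_t=(\sigma\otimes1)U_t(\iota\otimes1)$ on $E$. If $(\epsilon_a)_a$ is a basis of a term of $P$, then:
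\begin{equation}\label{eq matrix}
u_t(\epsilon_a\otimes\mu)=\sum_i\sigma(\iota(\epsilon_a)\delta_i^{-1})\otimes\delta_i\mu=\sum_{i,c}\epsilon_c\otimes\lambda_{cai}\delta_i\mu,
\end{equation}
for certain $\lambda_{cai}\in\Lambda$. Thus, $u_t$ is given by a matrix with entries in $\Lambda t\Lambda$, and this matrix does not depend on $R$, $\chi$ or $r$. By Proposition \ref{prop estimates}, each $u_t$ is continuous, and $u_z$ is compact in every degree if $z$ is contracting.

\begin{teo}\label{teo finiteness}
Let $M$ be an admissible complex. The following hold:
\begin{enumerate}[label=(\roman*)]
\item The $R$-modules $\J_j(M,\chi)$ are finitely generated.
\item Let $f:R\rightarrow R'$ be a continuous map of coefficient rings with compatible norms, and let $\chi'=f\circ\chi$. Then the natural map:
\[
\mathbb{J}^r(M,\chi)\Lotimes_RR'\rightarrow\mathbb{J}^r(M,\chi')
\]
is a quasi-isomorphism.
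\end{enumerate}
\end{teo}
\begin{proof}
Let $z$ be contracting, and put $X=F\otimes_{\Lambda}\D^r_{\chi}$ and $X'=F\otimes_{\Lambda}\D^r_{\chi'}$. A homotopy between $\iota\sigma$ and the identity gives a homotopy between $(\iota\otimes1)u_z$ and $U_z(\iota\otimes1)$. We obtain a quasi-isomorphism:
\begin{equation}\label{eq cones}
\Cone(1-u_z\mid E)\rightarrow\Cone(1-U_z\mid X).
\end{equation}
It is natural in the module $\D^r_{\chi}$, since the homotopy is defined over $\Lambda$.

Filter $E$ by its stupid truncations. The graded pieces of the left side of (\ref{eq cones}) are shifts of the complexes $\Cone(1-u_z\mid E_b)$, and only finitely many of them contribute to each degree. By Lemma \ref{lemma Fredholm}, both sides of (\ref{eq cones}) have finitely generated homology. Lemma \ref{lemma one operator} now gives $(i)$.

By Lemma \ref{lemma pro object} and (\ref{eq matrix}), the pair $(E,u_z)$ for $\chi'$ is the completed base change of the pair for $\chi$. The same filtration, together with statement $(iii)$ of Lemma \ref{lemma Fredholm}, shows that:
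\[
\Cone(1-U_z\mid X)\Lotimes_RR'\rightarrow\Cone(1-U_z\mid X')
\]
is a quasi-isomorphism. Let $X''$ be the cone of the map $X\Lotimes_RR'\rightarrow X'$ of complexes of $R'[A^-]$-modules. We have shown that $\Cone(1-z\mid X'')$ is acyclic. By Lemma \ref{lemma one operator}, so is $\mathbb{K}(X'')$, and this is the cone of the map in $(ii)$.
\end{proof}

\begin{coro}\label{coro sheaves}
There are coherent sheaves $\J_j(M)$ on $\Th$ whose sections on an affinoid $\Spa(R)$ with universal character $\chi$ are $\J_j(M,\chi)$. They form a homological functor, and there is a convergent spectral sequence $E^2_{j,i}=\J_j(H_i(M))\Rightarrow\J_{i+j}(M)$.
\end{coro}
\begin{proof}
Restriction maps between affinoids are flat. By Theorem \ref{teo finiteness}, the modules $\J_j(M,\chi)$ are finitely generated and commute with these maps, so they glue. The long exact sequences come from the fact that $\mathbb{J}^r(-,\chi)$ is triangulated. The spectral sequence is that of the filtration of $M$ by its canonical truncations. It converges because $M$ has bounded below homology and $\mathbb{J}^r(\tau_{\geq n}M,\chi)$ has no homology in degrees less than $n$.
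\end{proof}

\subsection{Locally analytic eigenvectors}
For the rest of this chapter $M$ is an admissible module, and we write $\J(M)=\J_0(M)$. In this case we have:
\[
\J_0(M,\chi)=(M\otimes_{\Lambda}\D^r_{\chi})\Big/\sum_{t\in T^-}(1-U_t)(M\otimes_{\Lambda}\D^r_{\chi}).
\]
No closure is taken in this quotient.

\begin{teo}\label{teo eigenvectors}
Sending a form $\ell$ to the map $v_{\ell}(m)=\ell(m\otimes\one)$ defines an isomorphism:
\[
\Hom_R(\J_0(M,\chi),R)\rightarrow\Eig(M,\chi).
\]
\end{teo}
\begin{proof}
We take $F$ and $P$ to be resolutions of $M$. Then $E_0=P_0\otimes_{\Lambda}\D^r_{\chi}$ surjects onto $M\otimes_{\Lambda}\D^r_{\chi}$, and $u_t$ lifts $U_t$. We call a form on $M\otimes_{\Lambda}\D^r_{\chi}$ continuous if it is so on $E_0$. Since $m\otimes e_{x,\alpha}=mxb^{\alpha}\otimes\one$, a continuous form $\ell$ is determined by $v_{\ell}$.

Let $\ell$ be any continuous $R$-linear form, and let $m_1,\dots,m_q$ generate $M$ over $\Lambda$. For $m=\sum_am_a\lambda_a$ and $\lambda\in\m^n$, estimate (\ref{eq key}) gives:
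\[
|v_{\ell}(m\lambda)|=\Big|\sum_a\ell(m_a\otimes\lambda_a\lambda\one)\Big|\leq Cr^n.
\]
Hence, $v_{\ell}$ is continuous on $M$ and lies in $\Pi_R^{\la}$. It satisfies $bv_{\ell}=\chi(b)v_{\ell}$ for $b\in B_0$. Let $s\in T^+$ and $t=s^{-1}$. As $tn\one=\chi(t)\one$ for $n\in N_0$, formula (\ref{eq Hecke}) gives:
\begin{equation}\label{eq dictionary}
\ell(U_t(m\otimes\one))=\chi(t)\sum_{n\in sN_0s^{-1}\backslash N_0}v_{\ell}(mn^{-1}s)=\chi(s)^{-1}(\pi_sv_{\ell})(m).
\end{equation}
The form $\ell\circ U_t$ is continuous because $u_t$ is. Thus, $\ell\circ U_t=\ell$ if and only if $\pi_sv_{\ell}=\chi(s)v_{\ell}$.

A form on $\J_0(M,\chi)$ vanishes on $(1-u_z)E_0$ for contracting $z$, so it is continuous by Lemma \ref{lemma Fredholm}. By the above, the map in the statement is well defined and injective.

Conversely, let $v\in\Eig(M,\chi)$. By Lemma \ref{lemma radius} we may increase $r$, and assume that $\Vert\lambda v\Vert\leq Cr^n$ for $\lambda\in\m^n$. We then have a continuous $R$-linear map:
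\[
\phi:\D^r_{\chi}\rightarrow\Pi_R,\qquad\sum d_{x,\alpha}e_{x,\alpha}\mapsto\sum d_{x,\alpha}\,xb^{\alpha}v.
\]
We claim that $\phi(\lambda\one)=\lambda v$ for all $\lambda\in\Lambda$. Both sides are continuous and $\Z_p$-linear in $\lambda$. They agree on the $xb^{\alpha}$, hence on $\Lambda(\Nb_1)$. As $B_0$ acts by $\chi$ on both $\one$ and $v$, they agree on $I=\Nb_1B_0$, and the claim follows by density. The $R$-span of $\Lambda\one$ is dense in $\D^r_{\chi}$, so $\phi$ is $\Lambda$-linear. Therefore, $\ell(m\otimes\mu)=\phi(\mu)(m)$ is a continuous form on $M\otimes_{\Lambda}\D^r_{\chi}$ with $v_{\ell}=v$. By (\ref{eq dictionary}), it factors through $\J_0(M,\chi)$.
\end{proof}

\begin{coro}\label{coro representability}
For $\chi\in\Th(R)$ there is a natural isomorphism $\Hom_R(\chi^*\J(M),R)=\Eig(M,\chi)$. These isomorphisms determine $\J(M)$. The functor $\J$ is right exact, and $\J(M)/p\J(M)=\J(M/pM)$.
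\end{coro}
\begin{proof}
The complex $\mathbb{J}^r(M,\chi)$ has no homology in negative degrees. Hence, $\J$ is right exact, and by Theorem \ref{teo finiteness} the module $\J_0(M,\chi)$ commutes with every base change. Cover $\Spa(R)$ by rational subsets which map into affinoids of $\Th$. On each of them $\chi^*\J(M)$ is given by $\J_0(M,\chi)$, compatibly on overlaps. Thus, $\chi^*\J(M)=\J_0(M,\chi)$, and Theorem \ref{teo eigenvectors} gives the isomorphism. The last identity follows from right exactness and $\Z_p$-linearity.

For uniqueness, let $\mathcal{F}$ be a coherent sheaf on $\Th$, let $\Spa(R)$ be an affinoid, and let $L$ be a finitely generated $R$-module. The square-zero extension $R\oplus L$ is a coefficient ring, and:
\[
\Hom_R(\mathcal{F}(R),L)=\ker\big(\Hom_{R\oplus L}(\mathcal{F}(R)\otimes_R(R\oplus L),R\oplus L)\rightarrow\Hom_R(\mathcal{F}(R),R)\big).
\]
By Yoneda's lemma, the functor $(R,\chi)\mapsto\Hom_R(\chi^*\mathcal{F},R)$ determines $\mathcal{F}$.
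\end{proof}

\begin{obs}
The sheaf $\J(M)$ does not depend on the Iwahori datum. Indeed, $\Eig(M,\chi)$ only involves $N_0$. If $N_0'\subset N_0$ are both stable under $T^+$, then the trace $\sum_{n\in N_0/N_0'}n$ maps the eigenspace for $N_0'$ to the one for $N_0$. Its inverse is $\chi(s)^{-1}\sum_{n\in N_0'/sN_0s^{-1}}ns$, for any $s\in T^+$ with $sN_0s^{-1}\subset N_0'$.
\end{obs}

\subsection{Comparison with Emerton's functor}
Let $\Pi=\Pi_{\Q_p}$, which is an admissible Banach representation of $G$. Let $\delta_B:T\rightarrow\Q_p^{\times}$ be the character with $\delta_B(s)=[N_0:sN_0s^{-1}]^{-1}$ for $s\in T^+$. Emerton lets $s\in T^+$ act on $V=(\Pi^{\la})^{N_0}$ by $\delta_B(s)\pi_s$, and defines $J_B(\Pi^{\la})$ as the finite slope part of $V$. By \cite[Theorem 0.5 and Section 3.2]{Em1}, there is a coherent sheaf $\mathcal{M}$ on $\Th^{\rig}$ with:
\begin{equation}\label{eq Emerton}
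\Gamma(\Th^{\rig},\mathcal{M})=J_B(\Pi^{\la})'=\OX(\Th^{\rig})\widehat{\otimes}_{\Q_p[T^+]}V',
\end{equation}
where the primes denote strong duals.

\begin{prop}\label{prop Emerton}
Let $\tau$ be the automorphism $\chi\mapsto\chi\delta_B$ of $\Th^{\rig}$. There is a natural isomorphism $\J(M)|_{\Th^{\rig}}\cong\tau^*\mathcal{M}$.
\end{prop}
\begin{proof}
Let $R$ be an affinoid $\Q_p$-algebra and $\chi\in\Th^{\rig}(R)$. By (\ref{eq Emerton}), the module $\Hom_R(\chi^*\tau^*\mathcal{M},R)$ consists of the continuous $\Q_p$-linear maps $V'\rightarrow R$ on which $\delta_B(s)\pi_s$ acts by $\chi(s)\delta_B(s)$. The space $V'$ is the Hausdorff quotient of the $N_0$-coinvariants of $(\Pi^{\la})'$.

By \cite[Theorem 7.1]{ST}, we have $(\Pi^{\la})'=M\otimes_{\Lambda(J)}D(J,\Q_p)$. Here $D(J,\Q_p)$ is the Fr\'echet completion of $\Lambda(J)[1/p]$ for the norms which give the monomials of degree $n$ the size $\rho^n$, for $\rho<1$. Hence, a continuous map $M\rightarrow R$ extends continuously to $(\Pi^{\la})'$ exactly when it lies in $\Pi_R^{\la}$, and the extension is unique. It follows that:
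\[
\Hom_R(\chi^*\tau^*\mathcal{M},R)=\Eig(M,\chi).
\]
The uniqueness argument of Corollary \ref{coro representability}, applied over $\Th^{\rig}$, finishes the proof.
\end{proof}

\begin{obs}
The translation $\tau$ does not extend to $\Th$ unless $N$ is trivial. As an example, for the trivial module $M=\Z_p$ the equations (\ref{eq eig}) read $(\chi(s)-[N_0:sN_0s^{-1}])v=0$. If $N\neq1$, then $\J(\Z_p)$ is the skyscraper sheaf at $\delta_B^{-1}$, while $\J(\F_p)=0$.
\end{obs}

\section{Applications to eigenvarieties}\label{Chapter eigenvarieties}
Let $\mathcal{F}$ be a coherent sheaf on $\Th$ with an action of a commutative $\Z_p$-algebra $\TT$. The image of $\OX_{\Th}\otimes\TT$ in $\mathcal{E}nd(\mathcal{F})$ is a coherent algebra. We call its relative spectrum $\mathscr{E}(\mathcal{F},\TT)$ the eigenvariety of $(\mathcal{F},\TT)$. It is an adic space which is finite over $\Th$. In this chapter we describe these spaces for the sheaves $\J_j(M)$, first locally over weight space and then for completed cohomology.

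\subsection{Slope decompositions}\label{section slopes}
Let $M$ be an admissible complex, and let $W_0\subset\mathcal{W}$ be an affinoid. Let $\kappa$ be its universal character, extended to $T$ by making it trivial on $\Sigma$. We use the same letter for its restrictions to smaller affinoids. Identify $A^-$ with $\Sigma^-=\Sigma\cap T^-$. To avoid confusion, we write $V_t$ for the operator (\ref{eq Hecke}) formed with $\kappa$.

Fix a contracting $z\in\Sigma$ and an integer $n$. Let $E=P\otimes_{\Lambda}\D^r_{\kappa}$ and $u=u_z$ be as in Section \ref{section finiteness}. Here we also allow the terms of $P$ to be finite projective. Let $\Phi$ be the Fredholm series of $u$ on $\bigoplus_{b\leq n+1}E_b$. For a slope datum $(W,h)$ with $W=\Spa(S)$ and polynomial $Q$, and for $j\leq n$, we set:
\[
H_{j,\leq h}=\ker\big(Q^*(V_z)\mid H_j(M\Lotimes_{\Lambda}\D^r_{\kappa})\big),\qquad\Th_{W,h}=\{|\chi(z)|\leq|\varpi|^{-h}\}\subset\Th\times_{\mathcal{W}}W,
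\]
where the homology is taken with coefficients in $S$.

\begin{prop}\label{prop slopes}
Let $j\leq n$. Over $W_0$, the support of $\J_j(M)$ is covered by the open sets $\Th_{W,h}$. For each slope datum, the following hold:
\begin{enumerate}[label=(\roman*)]
\item $H_{j,\leq h}$ is a finitely generated $S$-module on which all the $V_t$ are invertible. Hence, it is an $S[\Sigma]$-module.
\item Let $\Spa(R)\subset\Th_{W,h}$ be an affinoid with universal character $\chi$, and let $S[\Sigma]\rightarrow R$ send $t$ to $\chi(t)^{-1}$. There is a natural isomorphism:
\[
H_{j,\leq h}\otimes_{S[\Sigma]}R\rightarrow\J_j(M,\chi).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Spa(R)\subset\Th$ be an affinoid over $W_0$, with a compatible norm. The characters $\chi$ and $\kappa$ agree on $B_0$, so $\D^r_{\chi}=\D^r_{\kappa}\widehat{\otimes}R$ as $\Lambda$-modules. By (\ref{eq t action}) we have:
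\[
U_t=\chi(t)V_t\qquad\textnormal{for }t\in\Sigma^-.
\]
Write $H_b=H_b(E\widehat{\otimes}R)=H_b(M\Lotimes_{\Lambda}\D^r_{\chi})$. There is a convergent spectral sequence:
\begin{equation}\label{eq Tor}
\Tor_i^{R[A^-]}(R,H_b)\Rightarrow\J_{i+b}(M,\chi).
\end{equation}
A module on which $1-U_z$ is invertible has vanishing $\Tor$ groups. If $\Phi(\chi(z))$ is a unit of $R$, this applies to all the $H_b$ with $b\leq n$, and so $\J_j(M,\chi)=0$. The claim on the support now follows from Theorem \ref{teo Riesz}.

Let $(W,h)$ be a slope datum, and replace $W_0$ by $W$. In degrees at most $n+1$ we have $E=E_{\leq h}\oplus E_{>h}$. The two summands are the kernel and the image of $Q^*(u)$, so they are graded and stable under the differential. Hence, $H_{b,\leq h}=H_b(E_{\leq h})$ is finitely generated for $b\leq n$. It is stable under the $V_t$, since they commute with $V_z$. As $Q^*(0)$ is a unit, $V_z$ is invertible on it. Every $V_t$ divides a power of $V_z$, which proves $(i)$.

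Now let $\Spa(R)\subset\Th_{W,h}$. Since $R$ is flat over $S$, for $b\leq n$ we have:
\[
H_b=(H_{b,\leq h}\otimes_SR)\oplus H_b(E_{>h}\widehat{\otimes}_SR).
\]
These summands are the kernel and the image of $Q^*(V_z)$, so they are stable under all Hecke operators. The series $\Phi'$ is invertible at $\chi(z)$. Thus, $1-U_z$ is invertible on the second summand, which does not contribute to (\ref{eq Tor}).

Put $H=H_{b,\leq h}$, and let $t_1,\dots,t_k$ be a basis of $\Sigma$. By (\ref{eq Koszul}), the first summand contributes the homology of the Koszul complex of the $1-\chi(t_i)V_{t_i}$ on $H\otimes_SR$. This is the base change along $S[\Sigma]\rightarrow R$ of the Koszul complex of the $1-V_{t_i}\otimes t_i^{-1}$ on $H\otimes_SS[\Sigma]$. The latter computes the homology of an induced $\Sigma$-module, so it is a resolution of $H$, with augmentation $y\otimes t\mapsto V_ty$. As $R$ is flat over $S[\Sigma]$, we get $H\otimes_{S[\Sigma]}R$ for $i=0$, and zero for $i>0$. Hence, (\ref{eq Tor}) degenerates in total degrees at most $n$, which proves $(ii)$.
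\end{proof}

\begin{coro}\label{coro local pieces}
Let $\TT$ act on $M$ by $\Lambda(G)$-linear maps. Let $\mathcal{F}=\bigoplus_{j\leq n}\J_j(M)$ and $H_{\leq h}=\bigoplus_{j\leq n}H_{j,\leq h}$. Let $\TT_{W,h}\subset\End_S(H_{\leq h})$ be the $S$-algebra generated by $\TT$ and the $V_t$ for $t\in\Sigma^-$. Then the part of $\mathscr{E}(\mathcal{F},\TT)$ over $\Th_{W,h}$ is $\Spa(\TT_{W,h})$.
\end{coro}
\begin{proof}
The algebra $\TT_{W,h}$ is finite over $S$. It contains $V_z^{-1}$, which is a polynomial in $V_z$, and hence all the $V_t^{-1}$. The character with $\chi|_{T_0}=\kappa$ and $\chi(t)=V_t^{-1}$ defines a finite map $\Spa(\TT_{W,h})\rightarrow\Th\times_{\mathcal{W}}W$. Its image lies in $\Th_{W,h}$ because $Q(V_z^{-1})=0$. The preimage of an affinoid $\Spa(R)$ has the ring $\TT_{W,h}\otimes_{S[\Sigma]}R$. By flatness, this ring is the image of $R\otimes\TT$ in $\End_R(H_{\leq h}\otimes_{S[\Sigma]}R)$. We conclude by Proposition \ref{prop slopes}.
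\end{proof}

\begin{obs}\label{obs other radii}
Let $z\in\Sigma$ be any strict element, and let $(\mathcal{B}^r)_r$ be the completions of $\D_{\kappa}$ for any of the families of norms in statement $(ii)$ of Lemma \ref{lemma pro object}. Suppose that $\Lambda(\Delta)$ acts on each $\mathcal{B}^r$ by continuous operators, and that $z$ maps $\mathcal{B}^r$ continuously into $\mathcal{B}^{r^{1/p}}$. Then the results of this section hold with $\mathcal{B}^r$ in place of $\D^r_{\kappa}$. Indeed, the two pro-objects agree, also after base change, so they define the same modules $\J_j(M,\chi)$. The proofs of Lemma \ref{lemma radius} and Proposition \ref{prop slopes} use nothing about $z$ and the norms beyond these assumptions.
\end{obs}

\subsection{Completed cohomology}
Let $\mathbf{G}$ be a connected reductive group over $\Q$ which is quasi-split at $p$, and whose center has the same split rank over $\Q$ and over $\mathbb{R}$. Let $X_{\infty}$ be the quotient of $\mathbf{G}(\mathbb{R})$ by the identity component of the group generated by the center and a maximal compact subgroup. Fix a compact open $K^p\subset\mathbf{G}(\mathbb{A}_f^p)$ such that $K^pI$ is neat. Giving $\mathbf{G}(\mathbb{A}_f)$ the discrete topology, we set:
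\[
\widetilde{Y}=\mathbf{G}(\Q)\backslash\big(X_{\infty}\times\mathbf{G}(\mathbb{A}_f)/K^p\big),\qquad Y_{K_p}=\widetilde{Y}/K_p.
\]
Our assumptions imply that $\widetilde{Y}\rightarrow Y_I$ is a covering with group $I$. The manifolds $Y_{K_p}$ inherit compatible orientations from $X_{\infty}$.

Let $C_{\bullet}$ be the singular chain complex of $\widetilde{Y}$ over $\Z_p$, with the left $G$-action $gc=cg^{-1}$. It has a commuting action of the tame Hecke algebra, and we fix a commutative subalgebra $\TT$ of the latter. Lifting a finite triangulation of the Borel--Serre compactification of $Y_I$ gives a bounded complex $C^{\mathrm{BS}}_{\bullet}$ of finite free $\Z_p[I]$-modules, which is homotopy equivalent to $C_{\bullet}$ over $\Z_p[I]$ (see \cite[Section 2.1]{Han}).

For a $\Lambda(\Delta)$-module $\mathcal{B}$, the complex $\Hom_I(C_{\bullet},\mathcal{B})$ computes $H^{\bullet}(Y_I,\mathcal{B})$. If $ItI=\bigsqcup_j\gamma_jI$, then the usual Hecke operator on this complex is:
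\begin{equation}\label{eq classical Hecke}
([ItI]\phi)(c)=\sum_j\gamma_j\phi(\gamma_j^{-1}c).
\end{equation}
Let $\operatorname{Meas}(G)$ be the $\Lambda(G)$-bimodule of all $\Z_p$-valued measures on $G$, with no condition on the support. We define a complex of right $\Lambda(G)$-modules with an action of $\TT$ by:
\[
\widetilde{C}=\Hom_G(C_{\bullet},\operatorname{Meas}(G)).
\]

\begin{Lemma}\label{lemma completed complex}
The complex $\widetilde{C}$ is admissible, and $H^i(\widetilde{C})=\widetilde{H}^i_{\Iw}$. For every $\Lambda(\Delta)$-module $\mathcal{B}$, the complex $\widetilde{C}\otimes_{\Lambda}\mathcal{B}$ represents the derived tensor product, and the map:
\[
\theta:\widetilde{C}\otimes_{\Lambda}\mathcal{B}\rightarrow\Hom_I(C_{\bullet},\mathcal{B}),\qquad\theta(f\otimes\mu)(c)=f(c)|_I\cdot\mu,
\]
is a $\TT$-linear homotopy equivalence satisfying $\theta U_t=[ItI]\theta$.
\end{Lemma}
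\begin{proof}
As a left $G$-module, $\operatorname{Meas}(G)=\prod_{g\in G/I}g\Lambda$ is coinduced from $\Lambda$. Thus, restricting measures to $I$ identifies $\widetilde{C}$ with $\Hom_I(C_{\bullet},\Lambda)$. This is homotopy equivalent over $\Lambda$ to the bounded complex of finite free modules $P=\Hom_I(C^{\mathrm{BS}}_{\bullet},\Lambda)$. Hence, $\widetilde{C}$ is admissible and computes derived tensor products. The map $\theta$ is natural in the $\Z_p[I]$-complex $C_{\bullet}$, and it is an isomorphism for $C^{\mathrm{BS}}_{\bullet}$. So it is a homotopy equivalence, and it commutes with $\TT$.

Write $\Lambda=\varprojlim\Z_p[I/K_p]$, with $K_p$ open and normal in $I$. Inverse limits of compact modules are exact, so Shapiro's lemma gives $H^i(P)=\varprojlim H^i(Y_{K_p},\Z_p)$, with the traces as transition maps.

Finally, let $ItI=\bigsqcup_iI\delta_i=\bigsqcup_j\gamma_jI$. By (\ref{eq Hecke}) and (\ref{eq classical Hecke}) we have:
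\begin{align*}
\theta(U_t(f\otimes\mu))(c)&=\sum_i(f(c)\delta_i^{-1})|_I\,\delta_i\mu=\sum_if(c)|_{I\delta_i}\,\mu,\\
([ItI]\theta(f\otimes\mu))(c)&=\sum_j\gamma_j\,(\gamma_j^{-1}f(c))|_I\,\mu=\sum_jf(c)|_{\gamma_jI}\,\mu.
\end{align*}
Both sums are equal to $f(c)|_{ItI}\cdot\mu$.
\end{proof}

We now recall the construction of \cite[Sections 3.3 and 4.1]{JN}. There $\mathbf{G}$ is the Weil restriction of a group over a number field which is split at all places above $p$, and $I$ is the Iwahori subgroup. Under our assumption on the center, their weight space is $\mathcal{W}$. Over an affinoid of $\mathcal{W}$ they use a family $(\mathcal{B}^r)_r$ of completions of $\D_{\kappa}$ for Mahler norms on $\Nb_1$. These are formed with a Banach--Tate norm on the coefficients, for which (\ref{eq norms}) still holds. They show that for $r$ close to $1$ the group $I$ acts by isometries, the monoid $\Sigma^-$ acts continuously, and a strict $z\in\Sigma$ maps $\mathcal{B}^r$ continuously into $\mathcal{B}^{r^{1/p}}$. By pointwise density of $\Z_p[I]$, the ring $\Lambda$ then acts boundedly as well. So this family is as in Remark \ref{obs other radii}.

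They transport $[IzI]$ to a compact operator on $\Hom_I(C^{\mathrm{BS}}_{\bullet},\mathcal{B}^r)$. Each slope datum $(W,h)$ for its Fredholm series gives a finite module $H^{\bullet}(Y_I,\mathcal{B}^r)_{\leq h}$. The extended eigenvariety $\mathscr{X}$ is glued from the spectra of the $\OX(W)$-algebras generated by $\TT$ and the $[ItI]$, for $t\in\Sigma^-$, acting on these modules. The modules themselves glue to coherent sheaves $\mathscr{H}^i$ on $\mathscr{X}$. The weight and the rule $\chi(t)=[ItI]^{-1}$ define a map $\omega:\mathscr{X}\rightarrow\Th$.

\begin{teo}\label{teo comparison}
Put $\mathcal{H}^i=\J_{-i}(\widetilde{C})$. These sheaves vanish for all but finitely many $i$, and there is a $\TT$-equivariant spectral sequence of coherent sheaves on $\Th$:
\[
\J_j(\widetilde{H}^i_{\Iw})\Rightarrow\mathcal{H}^{i-j}.
\]
In the setting of \cite{JN}, there are canonical isomorphisms over $\Th$:
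\[
\mathscr{X}\cong\mathscr{E}\Big(\bigoplus_i\mathcal{H}^i,\TT\Big),\qquad\omega_*\mathscr{H}^i\cong\mathcal{H}^i.
\]
\end{teo}
\begin{proof}
The spectral sequence is given by Corollary \ref{coro sheaves} and Lemma \ref{lemma completed complex}. We apply Section \ref{section slopes} to $M=\widetilde{C}$ and the bounded complex $P=\Hom_I(C^{\mathrm{BS}}_{\bullet},\Lambda)$, with $n$ arbitrarily large. By Proposition \ref{prop slopes}, the sheaf $\mathcal{H}^i$ vanishes unless $P$ has a term in cohomological degree $i$.

In the setting of \cite{JN} we use their element $z$ and their modules $\mathcal{B}^r$, as Remark \ref{obs other radii} allows. By Lemma \ref{lemma completed complex}, the pair $(E,u)$ can then be taken to be their complex with its compact operator. Hence, the slope data on both sides are the same, and $\theta$ induces $\TT$-linear isomorphisms:
\[
H_{-i,\leq h}\cong H^i(Y_I,\mathcal{B}^r)_{\leq h},
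\]
which carry $V_t$ to $[ItI]$. By Corollary \ref{coro local pieces}, the part of $\mathscr{E}(\bigoplus_i\mathcal{H}^i,\TT)$ over $\Th_{W,h}$ is the piece of $\mathscr{X}$ attached to $(W,h)$. This piece is $\omega^{-1}(\Th_{W,h})$. By Proposition \ref{prop slopes}, the sheaves $\mathcal{H}^i$ and $\omega_*\mathscr{H}^i$ agree on $\Th_{W,h}$, and these open sets cover the supports of both.

It remains to glue. The isomorphisms are induced by $\theta$ and by the natural map from the homology of a complex $X$ to that of $\mathbb{K}(X)$. Both commute with restriction in $W$, with change of $r$, and with the inclusions of the slope $\leq h$ parts into the slope $\leq h'$ parts for $h\leq h'$. These are the gluing maps of $\mathscr{X}$ and $\mathscr{H}^i$.
\end{proof}

The space $\mathscr{E}(\bigoplus_i\mathcal{H}^i,\TT)$ is defined for every $\mathbf{G}$ as in this section. Thus, we also obtain extended eigenvarieties for quasi-split groups which are not covered by \cite{JN}.

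\subsection{Modular curves}
Let $\mathbf{G}=\GL_2$, and let $\widetilde{H}^1_c$ be the $p$-adic completion of $\varinjlim_{K_p}H^1_c(Y_{K_p},\Z_p)$. The module $\widetilde{H}^1_{\Iw}$ has no $p$-torsion, and Poincar\'e duality identifies its continuous $\Z_p$-dual with $\widetilde{H}^1_c$. We let $\TT$ act on $\widetilde{H}^1_c$ by transposition. In this case a single underived Jacquet module suffices:

\begin{coro}\label{coro GL2}
We have $\mathscr{X}\cong\mathscr{E}(\J(\widetilde{H}^1_{\Iw}),\TT)$. Let $L$ be a finite extension of $\Q_p$ or of $\F_p((X))$, let $\chi\in\Th(L)$, and let $\lambda:\TT\rightarrow L$ be a $\Z_p$-algebra map. Then $(\chi,\lambda)$ is a point of $\mathscr{X}$ if and only if there is a non-zero $v\in(\widetilde{H}^1_c\widehat{\otimes}_{\Z_p}L)^{\la,N_0}$ such that:
\[
\pi_sv=\chi(s)v\quad\textnormal{for }s\in T^+,\qquad av=\lambda(a)v\quad\textnormal{for }a\in\TT.
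\]
\end{coro}
\begin{proof}
The components of $Y_I$ are open surfaces, so $\widetilde{H}^i_{\Iw}=0$ for $i\geq2$. Their fundamental groups $\Gamma$ can be taken to be congruence subgroups of $\GL_2(\Q)$ contained in $I$. Each $\Gamma$ contains a non-trivial element $y$ of $\Nb'\cong\Z_p$. A $\Z_p$-valued measure on $I$ which is invariant under an infinite pro-$p$ subgroup is zero. Hence, $\Lambda^{\Gamma}=0$ and $\widetilde{H}^0_{\Iw}=0$. The spectral sequence now gives $\mathcal{H}^1=\J(\widetilde{H}^1_{\Iw})$, and $\mathcal{H}^i=0$ for $i\geq2$.

Over an affinoid $\Spa(S)\subset\mathcal{W}$, the module $\D^r_{\kappa}$ is a finite direct sum of modules of power series in one variable $b$. The operator $y-1$ acts by multiplication by $(1+b)^c-1=cb+\cdots$, for some non-zero $c\in\Z_p$. This is injective because $S$ has no $p$-torsion. Thus, $H^0(Y_I,\D^r_{\kappa})=0$, and Proposition \ref{prop slopes} gives $\mathcal{H}^i=0$ for $i\leq0$. The first claim follows from Theorem \ref{teo comparison}.

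By Nakayama's lemma, $(\chi,\lambda)$ lies on the eigenvariety if and only if $\chi^*\J(\widetilde{H}^1_{\Iw})$ has a non-zero quotient on which $\TT$ acts by $\lambda$. By Corollary \ref{coro representability}, this means that $\Eig(\widetilde{H}^1_{\Iw},\chi)$ contains a non-zero $\lambda$-eigenvector.
\end{proof}

If $L$ has characteristic $p$, then $\widetilde{H}^1_c\widehat{\otimes}_{\Z_p}L$ only involves $\widetilde{H}^1_c/p$. Hence, the boundary points of $\mathscr{X}$ are determined by the smooth mod $p$ cohomology of the tower of modular curves.

\subsection{Projective modules and patching}
We return to the local setting, and consider the modules for which the derived functors vanish.

\begin{teo}\label{teo projective}
Let $M$ be an admissible module which is projective over $\Lambda$, and let $\TT$ be a commutative $\Z_p$-algebra acting on $M$ by $\Lambda(G)$-linear maps. The following hold:
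\begin{enumerate}[label=(\roman*)]
\item $\J_j(M)=0$ for $j\neq0$.
\item $\mathscr{E}(\J(M),\TT)$ is covered by open affinoids $\Spa(\TT_{W,h})$, where $W=\Spa(S)\subset\mathcal{W}$ is an affinoid and $\TT_{W,h}$ is an $S$-algebra of endomorphisms of a finite projective $S$-module.
\item $\mathscr{E}(\J(M),\TT)$ is flat over $\Z_p$. In particular, its characteristic $0$ locus is scheme-theoretically dense.
\end{enumerate}
\end{teo}
\begin{proof}
In Section \ref{section slopes} we may take $P=M$, placed in degree zero. Then $H_{j,\leq h}=0$ for $j\neq0$, and $H_{0,\leq h}=E_{\leq h}$ is finite projective by Theorem \ref{teo Riesz}. Statements $(i)$ and $(ii)$ follow from Proposition \ref{prop slopes} and Corollary \ref{coro local pieces}. The ring $S$ is flat over $\Z_p[[T_0]]$, so $\End_S(H_{0,\leq h})$ has no $p$-torsion. The same holds for its subring $\TT_{W,h}$, which proves $(iii)$.
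\end{proof}

Let $K$ be a finite extension of $\Q_p$, and assume $p\nmid2n$. The patched module $M_{\infty}$ of \cite[Section 2]{CEGGPS} has commuting actions of $\GL_n(K)$ and of a ring $R_{\infty}$. This ring is an algebra over $S_{\infty}=\OX[[y_1,\dots,y_q]]$, where $\OX$ is the ring of integers of a finite extension of $\Q_p$. By \cite[Proposition 2.10]{CEGGPS}, the module $M_{\infty}$ is finitely generated and projective over $S_{\infty}[[\GL_n(\OX_K)]]$.

Identify $S_{\infty}$ with $\OX[[(1+p\Z_p)^q]]$, and let $(\Q_p^{\times})^q$ act on $M_{\infty}$ through the projection to $(1+p\Z_p)^q$ which kills $p$ and the roots of unity in each factor. After turning the action of $\GL_n(K)$ into a right action by inversion, $M_{\infty}$ becomes an admissible module for $G=\GL_n(K)\times(\Q_p^{\times})^q$.

\begin{coro}\label{coro patched}
The space $\mathscr{E}(\J(M_{\infty}),R_{\infty})$ satisfies the conclusions of Theorem \ref{teo projective}. In characteristic $0$, and up to translation by $\delta_B$, the sheaf $\J(M_{\infty})$ is dual to the Jacquet module of the $S_{\infty}$-analytic vectors in $\Hom^{\mathrm{cts}}_{\Z_p}(M_{\infty},\Q_p)$. This is the module from which the patched eigenvariety is constructed in \cite[Section 3]{BHS}.
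\end{coro}
\begin{proof}
Take for $I$ the product of the Iwahori subgroup of $\GL_n(K)$ and $(\Z_p^{\times})^q$. As $p$ is odd, $\Z_p^{\times}$ is the product of $1+p\Z_p$ and a group of order prime to $p$. Hence, $M_{\infty}$ is projective over $\Lambda$, and Theorem \ref{teo projective} applies. The $S_{\infty}$-analytic vectors are by definition the locally analytic vectors for $\GL_n(K)\times(1+p\Z_p)^q$, which is open in $G$. The second claim is therefore Proposition \ref{prop Emerton}.
\end{proof}

\end{document}
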